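\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\pf{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\P{\mathbf{P}}\def\E{\mathbf{E}}\def\e{\mathrm{e}}
\def\F{\mathcal{F}}\def\ord{\mathrm{ord}}\def\Sym{\mathrm{Sym}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf A limit theorem for the order of random elements}
\smallskip
\centerline{\Large\bf in iterated wreath products}

\bigskip\bigskip

{\narrower\narrower

\noindent\textit{Abstract}: We determine, in total variation, the asymptotic distribution of the order of a uniform element in the $n$-fold wreath product of an arbitrary finite permutation group. The exponent of each prime grows linearly, with a logarithmic, a doubly logarithmic or a bounded correction. For the Sylow $p$-subgroups of the symmetric groups we obtain, with a rate of convergence, the distributional answer to Tur\'an's question on an analogue of the Erd\H{o}s--Tur\'an theorem.

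\medskip

\noindent\textit{Key words and phrases}: statistical group theory; Sylow subgroups; wreath products; branching random walks; lattice case; travelling waves.

\par}

\bigskip

\section{Introduction}

Let $H$ be a non-trivial group of permutations of $\{1,\ldots,d\}$. The {\it iterated wreath product} $\Gamma_n(H)$ consists of those automorphisms of the rooted $d$-ary tree of depth $n$ which permute the children of every vertex by an element of $H$. Take a uniform element $g_n$ of $\Gamma_n(H)$ and write its order as
\[
\ord(g_n)=\prod_{p}p^{K_{n,p}},
\]
where $p$ runs over the prime divisors of $|H|$. If $H=\Sym(d)$, then $\Gamma_n(H)$ is the full automorphism group of the tree. If $H$ is the cyclic group $C_p$ of prime degree $p$, then $\Gamma_n(H)$ is a Sylow $p$-subgroup of $\Sym(p^n)$.

Erd\H{o}s and Tur\'an (1965, 1967) proved a law of large numbers and a central limit theorem for the logarithm of the order of a random permutation. Tur\'an asked for an analogue of their theory for the Sylow subgroups. P\'alfy and Szalay (1983) showed that $K_{n,p}$ has bounded variance when $H=C_p$, and they conjectured the limit of $K_{n,p}/n$. Ab\'ert and Vir\'ag (2005) proved the conjecture. For every $H$ they found this limit and showed that $K_{n,p}$ has exponential tails around its mean. Random conjugacy classes were studied by Schlage-Puchta (2004). These results answer Tur\'an's question at the level of the law of large numbers. As far as we know, the distribution of the order has not been determined.

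The observation of Ab\'ert and Vir\'ag (2005) is that $K_{n,p}$ is the maximum of a branching random walk. The logarithmic correction for such maxima was obtained by Addario-Berry and Reed (2009) and Hu and Shi (2009); see also Mallein (2016). A\"{\i}d\'ekon (2013) proved convergence in law for non-lattice walks and left the lattice case open. Bramson, Ding and Zeitouni (2016) indicated how to treat lattice walks whose displacements are independent of each other and of the number of children. For $H=C_p$, contracting the vertices with one child produces a walk of that kind, so in this case convergence without a rate is within reach of their method. For general $H$ there are three obstacles. The displacements are integer-valued and dependent, since the cycle lengths of a permutation add up to $d$. The order involves the maxima for several primes at once. Finally, some primes may fall in the degenerate regimes studied by Bramson (1978) and Dekking and Host (1991).

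In this paper we find the asymptotic law of $\ord(g_n)$ for every $H$. The main step is a tail estimate obtained directly from the recursion for the distribution functions. We regard the nonlinear part of the recursion as a source term, and subtract the values of the solution at two points placed symmetrically about the front. Section~2 contains the notation and the two main theorems. The degenerate primes are dealt with in Section~3. The decomposition into sources and the tail estimate are given in Section~4, and the theorems are proved in Section~5.

\section{Preliminaries and main results}

We realize all the $g_n$ as restrictions of one Haar distributed element $g$ of the inverse limit of the groups $\Gamma_n(H)$. A cycle $u$ of $g$ on level $n$ of the tree is called a {\it particle} of generation $|u|=n$, and its length is denoted by $\ell(u)$. The particles form a tree in the obvious way. Let $\F_n$ be generated by its first $n$ generations and their lengths, and let $\F=\sigma(\bigcup_n\F_n)$. We use the following branching property from Section~2 of Ab\'ert and Vir\'ag (2005). Given $\F_n$, every particle $u$ of generation $n$ independently picks a uniform element of $H$, and has one child of length $l\cdot\ell(u)$ for each cycle of length $l$ of that element.

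A superscript $(u)$ indicates a quantity computed from the subtree rooted at $u$, with all lengths divided by $\ell(u)$. For $|u|=n$ these are independent copies of the original quantity, independent of $\F_n$. The number $\nu$ of children of the root satisfies $1\le\nu\le d$ and $\P(\nu=d)>0$. Therefore
\begin{equation}\label{zeroone}
s\in[0,1)\ \mbox{ and }\ s=\E[s^\nu]\quad\mbox{imply}\quad s=0.
\end{equation}

Let $X_p(u)$ be the exponent of $p$ in $\ell(u)$, so that $K_{n,p}=\max_{|u|=n}X_p(u)$. Put
\[
\mu_p(j)=\E\,\#\{u:|u|=1,\ X_p(u)=j\},\qquad a_p=\max\{j:\mu_p(j)>0\}\ge1.
\]
Taking $p$-th powers of a permutation shows that
\begin{equation}\label{support}
\mu_p(j)>0,\qquad j=0,1,\ldots,a_p.
\end{equation}
Let $\rho_p=\mu_p(a_p)$. We call the prime $p$ {\it subcritical}, {\it critical} or {\it supercritical} according as $\rho_p<1$, $\rho_p=1$ or $\rho_p>1$.

The {\it deficiency} $\Delta_p(u)=a_p|u|-X_p(u)$ does not decrease along lines of descent. Hence $\Delta_{n,p}:=a_pn-K_{n,p}$ is non-decreasing in $n$. For $k\ge0$ let
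\[
T_{k,p}=\sup\{n\ge0:\Delta_{n,p}\le k\}.
\]

Now let $p$ be subcritical and let $\kappa_p(t)=\log\sum_j\mu_p(j)\e^{tj}$. The function $t\kappa_p'(t)-\kappa_p(t)$ increases strictly on $[0,\infty)$ from $-\log\E[\nu]<0$ to $-\log\rho_p>0$. Let $\theta_p$ be its zero and set
\[
\alpha_p=\kappa_p'(\theta_p)=\min_{t>0}\frac{\kappa_p(t)}{t},\qquad \sigma_p^2=\kappa_p''(\theta_p).
\]
With $Y_p(u)=\alpha_p|u|-X_p(u)$, the additive and the derivative martingales are
\[
W_{n,p}=\sum_{|u|=n}\e^{-\theta_pY_p(u)},\qquad D_{n,p}=\sum_{|u|=n}Y_p(u)\e^{-\theta_pY_p(u)}.
\]
The centering constants for the three kinds of primes are
\[
m_{n,p}=\begin{cases}
\alpha_pn-\dfrac{3}{2\theta_p}\log(n+1), & \rho_p<1,\\[2mm]
a_pn-\log_2\log(n+1), & \rho_p=1,\\[1mm]
a_pn, & \rho_p>1.
\end{cases}
\]

The next lemma collects known results. They hold, in the lattice case as well, for any supercritical branching random walk which never dies out, has bounded offspring numbers and bounded displacements, and admits a parameter $\theta_p$ as above. The first is due in this generality to Mallein (2016). For the second, see Biggins (1977), Biggins and Kyprianou (2004) and Chapters 3 and 5 of Shi (2015).

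\begin{lemma}\label{l.known}
Suppose that $p$ is subcritical. Then:

{\rm(1)} the sequence $\{K_{n,p}-m_{n,p}\}$ is tight;

{\rm(2)} almost surely $W_{n,p}\to0$ and $D_{n,p}\to D_p\in(0,\infty)$. In particular, $\min_{|u|=n}Y_p(u)\to\infty$.
\end{lemma}

Our first result applies to every non-trivial group $H$.

\begin{theorem}\label{t.main}
The following random variables are well defined and finite:

{\rm(1)} for subcritical $p$, $\eta_p=\theta_p^{-1}[\log(c_pD_p)+G_p]$, where $c_p>0$ is the constant \eqref{const} and the $G_p$ are standard Gumbel variables, independent of each other and of $g$;

{\rm(2)} for critical $p$, $\eta_p=\log_2V_p$, where $V_p$ is the limit in probability of $2^{-k}\log(1+T_{k,p})$;

{\rm(3)} for supercritical $p$, $\eta_p=-\lim_{n\to\infty}\Delta_{n,p}$.

\noindent As $n\to\infty$, the total variation distance between the laws of
\[
\ord(g_n)\qquad\mbox{and}\qquad\prod_pp^{\lfloor m_{n,p}+\eta_p\rfloor}
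\]
tends to zero.
\end{theorem}

\begin{remark}\rm
For $H=\Sym(d)$ all primes are subcritical, because $\rho_p=\sum_{i\le d/p^{a_p}}(ip^{a_p})^{-1}\le(p-1)/p$. The other two cases also occur for transitive groups. In their regular representations, $C_4\times C_2$ has $\rho_2=1$ and $C_2\times C_2$ has $\rho_2=3/2$.
\end{remark}

For $H=C_p$ we have $\mu_p(0)=1$ and $\mu_p(1)=1-1/p$, so $p$ is subcritical. A computation shows that $\alpha=\alpha_p$, $\theta=\theta_p$ and $m_j=m_{j,p}$ satisfy
\[
\alpha(1-\alpha)^{1/\alpha-1}=1-\frac1p,\qquad\theta=-\frac{\log(1-\alpha)}{\alpha},\qquad m_j=\alpha j-\frac{3}{2\theta}\log(j+1).
\]
Write $c=c_p$. The second result concerns Tur\'an's original question, for symmetric groups of every degree.

\begin{theorem}\label{t.sylow}
There is exactly one function $w:\mathbb{R}\to[0,1]$ such that
\begin{equation}\label{wave}
w(z)=\frac1p\,w(z+\alpha)^p+\Big(1-\frac1p\Big)w(z+\alpha-1),\qquad z\in\mathbb{R},
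\end{equation}
and $1-w(z)\sim cz\e^{-\theta z}$ as $z\to\infty$. It is a continuous distribution function. Let $N=\sum_{j=0}^nN_jp^j$ be written in base $p$ with $N_n\ne0$, and let $\tau_N$ be a uniform element of a Sylow $p$-subgroup of $\Sym(N)$. Then for every $\gamma<1/3$, as $N\to\infty$,
\[
\sup_{x\in\mathbb{Z}}\Big|\P\big(\ord(\tau_N)<p^x\big)-\prod_{j=0}^nw(x-m_j)^{N_j}\Big|=O(n^{-\gamma}).
\]
\end{theorem}

\begin{remark}\rm
The fractional parts of $m_n$ are dense in $[0,1]$, as we check in Section~5. Thus, already for $N=p^n$, the subsequential limits form a one-parameter family of laws, all described by the single function $w$. We do not claim that the exponent $1/3$ is optimal.
\end{remark}

\section{Critical and supercritical primes}

In this section and the next one, the prime $p$ is fixed and dropped from the notation.

\begin{prop}\label{p.super}
If $p$ is supercritical, then $L:=\lim_n\Delta_n$ is finite almost surely. Hence $K_n=an-L$ for all large $n$.
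\end{prop}

\pf The particles of deficiency zero form a Galton--Watson process with mean $\rho>1$, so $\P(L=0)>0$. Since $L=\min_{|u|=1}[\Delta(u)+L^{(u)}]$, we can apply \eqref{zeroone} to $s=\P(L=\infty)$. \qed

For critical primes, the scale $\log\log n$ is known from Bramson (1978) and Dekking and Host (1991). Bramson also obtained a refinement with a random shift when the displacements are independent. We need such a refinement for dependent displacements, together with the continuity of the law of the shift.

\begin{lemma}\label{l.crit}
If $p$ is critical, then there is $A\ge1$ such that
\[
A^{-1}n^{-2^{-k}}\le\P(\Delta_n\le k)\le An^{-2^{-k}},\qquad n\ge1,\ k\ge0.
\]
\end{lemma}

\pf Write $P_n(k)=\P(\Delta_n\le k)$, which vanishes for $k<0$. Let $\nu_0$ be the number of children of the root with deficiency zero. It has mean one, and it vanishes when the root picks the identity. Hence $\P(\nu_0\ge2)>0$. By \eqref{support}, the root also has a child of deficiency one with positive probability. Let $\delta>0$ be the smaller of these two probabilities.

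The function $\chi(s)=\E[(1-s)^{\nu_0}]-1+s$ satisfies $\delta s^2\le\chi(s)\le d^2s^2$ on $[0,1]$, and $s-\chi(s)$ is increasing there. Put $s=P_n(k)$ and $s'=P_n(k-1)$. From
\[
P_{n+1}(k)=1-\E\prod_{|u|=1}\big[1-P_n(k-\Delta(u))\big]
\]
we get, by separating the children of deficiency zero,
\begin{equation}\label{critrec}
s-\chi(s)+\delta(1-s)^ds'\le P_{n+1}(k)\le s-\chi(s)+ds'.
\end{equation}

As $P_{n+1}(k)\le s$, the first inequality gives $d^2s^2\ge\delta(1-s)^ds'$. Considering $s\ge1/2$ and $s<1/2$ separately, we find $s^2\ge\delta_1s'$ with $\delta_1=\delta2^{-d}d^{-2}$. Iteration yields $P_n(k)\ge\delta_1P_n(0)^{2^{-k}}$. Now $P_n(0)$ is the survival probability of a critical Galton--Watson process with finite positive variance. By Kolmogorov's estimate $nP_n(0)$ has a positive limit, and the lower bound follows.

For the upper bound take $A\ge4(d+1)/\delta$. We use induction on $k$ and, for given $k$, on $n$. Let $\gamma=2^{-k}$ and $b_n=An^{-\gamma}$. The case $n=1$ is trivial. Suppose that $P_n(k)\le b_n$. We may assume $b_{n+1}<1$, so that $x:=b_n\wedge1\ge b_{n+1}\ge b_n/2$. Since $s'\le An^{-2\gamma}$, the second inequality in \eqref{critrec} gives
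\[
P_{n+1}(k)\le x-\delta x^2+dAn^{-2\gamma}\le b_n-An^{-2\gamma}\le b_{n+1}.
\]
The last step uses $b_n-b_{n+1}\le An^{-\gamma-1}$ and $\gamma\le1$. \qed

\begin{prop}\label{p.crit}
If $p$ is critical, then $E_k:=2^{-k}\log(1+T_k)$ converges in probability to a variable $V\in(0,\infty)$ whose law has no atoms. Moreover,
\[
\lim_{n\to\infty}\P\big(K_n=\lfloor m_n+\log_2V\rfloor\big)=1.
\]
\end{prop}

\pf {\it Step 1.} By Lemma~\ref{l.crit}, almost surely $\Delta_n\to\infty$ and all $T_k$ are finite. For $t\ge0$ we have $\{E_k>t\}=\{\Delta_n\le k\}$ with $n=\lfloor\exp(2^kt)\rfloor$. After enlarging $A$, this gives
\begin{equation}\label{Etail}
A^{-1}\e^{-t}\le\P(E_k>t)\le A\e^{-t},\qquad t\ge0,\ k\ge0.
\end{equation}
Fix a generation $i$. For $k\ge ai$ we have $T_k=i+\max_{|u|=i}T^{(u)}_{k-\Delta(u)}$, whence
\begin{equation}\label{Erec}
\Big|E_k-\max_{|u|=i}2^{-\Delta(u)}E^{(u)}_{k-\Delta(u)}\Big|\le2^{-k}\log(1+i).
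\end{equation}
Let $Z_j$ be the number of particles in generation $i$ with deficiency $j$. When $Z_j\ge1$, let $M_j$ be the maximum of $E^{(u)}_{k-j}$ over those particles. By \eqref{Etail},
\[
\P\big(|M_j-\log Z_j|>t\,\big|\,\F_i\big)\le A\e^{-t}+\exp(-\e^t/A)\le2A\e^{-t}.
\]
Set $R_i=\max\{2^{-j}\log Z_j:Z_j\ge1\}$, which does not depend on $k$. Then for $\varepsilon>0$,
\[
\limsup_{k\to\infty}\P(|E_k-R_i|>2\varepsilon)\le\E\Big[1\wedge\sum_{j\ge\Delta_i}2A\exp(-\varepsilon2^j)\Big].
\]
The right-hand side tends to zero as $i\to\infty$. So $\{E_k\}$ is a Cauchy sequence in probability. By \eqref{Etail} and \eqref{Erec}, its limit $V$ satisfies
\[
A^{-1}\e^{-t}\le\P(V>t)\le\P(V\ge t)\le A\e^{-t},\qquad V=\max_{|u|=i}2^{-\Delta(u)}V^{(u)}.
\]

{\it Step 2.} Applying \eqref{zeroone} to $s=\P(V=0)$ shows that $V>0$. Let $t>0$ and $\bar F(t)=\P(V>t)$. The last display gives $\P(V\ge t)\le A^2\bar F(t)$, and therefore
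\[
\P(V<t\,|\,\F_i)\ge1-A^2\sum_{|u|=i}\bar F(2^{\Delta(u)}t)\ge1+A^2\log\P(V\le t\,|\,\F_i).
\]
Let $i\to\infty$. By L\'evy's zero-one law, almost surely on $\{V=t\}$ the left-hand side tends to $0$ and the right-hand side tends to $1$. Hence $\P(V=t)=0$.

{\it Step 3.} Put $\lambda_n=\log_2\log(n+1)$. Then $\Delta_n\le k$ if and only if $k+\log_2E_k\ge\lambda_n$. The distribution function of $\log_2V$ is uniformly continuous. So for fixed $R$, with probability tending to one, we can replace $E_k$ by $V$ in this inequality for all $k$ with $|k-\lambda_n|\le R$. Since $R$ is arbitrary, $\Delta_n=\lceil\lambda_n-\log_2V\rceil$ with probability tending to one. This is the last assertion. \qed

\section{Decomposition and approximation of the tail probabilities}

Throughout this section $p$ is subcritical, and
\[
h_n(x)=\P(K_n\ge x),\qquad x\in\mathbb{Z}.
\]
The letter $C$ and the symbol $O(\cdot)$ refer to constants depending only on $H$. We begin with a rough bound.

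\begin{lemma}\label{l.rough}
For all $n\ge0$ and $x\in\mathbb{Z}$ we have $h_n(x)\le C\e^{-2\theta(x-m_n)/3}$.
\end{lemma}

\pf Take $\theta'\in(2\theta/3,\theta)$ and $\beta=\kappa'(\theta')<\alpha$. By Cram\'er's theorem,
\[
\lim_{k\to\infty}\frac1k\log\E\,\#\{u:|u|=k,\ X(u)\ge\beta k\}=\kappa(\theta')-\theta'\beta\ge\theta'(\alpha-\beta).
\]
Fix $k$ for which this expected number, say $M$, is at least $\exp\{2\theta(\alpha-\beta)k/3\}$. The particles whose ancestral line gains at least $\beta k$ in each successive block of $k$ generations form a supercritical Galton--Watson process with mean $M$ and bounded offspring. By the second moment method there is $\delta>0$ with the following property. For every $i\ge0$, with probability at least $\delta$, there are at least $M^i/2$ particles with $|u|=ik$ and $X(u)\ge\beta ik$.

By Lemma~\ref{l.known} we can choose $z_0$ such that $\P(K_n\ge m_n+z_0)\le\delta/2$ for all $n$. Let
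\[
h=\P\big(K_n\ge m_n+z_0+(\alpha-\beta)ik\big).
\]
Since $m_{n+ik}\le m_n+\alpha ik$, the branching property at generation $ik$ gives
\[
\delta\big[1-(1-h)^{M^i/2}\big]\le\P(K_{n+ik}\ge m_{n+ik}+z_0)\le\delta/2.
\]
Thus $h\le(2\log2)M^{-i}$, and the result follows from the monotonicity of $h_n$. \qed

By the branching property,
\[
h_k(x)=1-\E\prod_{|u|=1}\big[1-h_{k-1}(x-X(u))\big]=\sum_j\mu(j)h_{k-1}(x-j)-Q_k(x),
\]
where the last equality defines $Q_k$ for $k\ge1$. The Bonferroni inequalities show that
\begin{equation}\label{Qbound}
0\le Q_k(x)\le d^2h_{k-1}(x-a)^2.
\end{equation}
Let $\{S_j\}$ be a random walk from zero whose steps equal $i$ with probability $\mu(i)\e^{\theta(i-\alpha)}$. The steps are bounded, with mean $\alpha$ and variance $\sigma^2$, and they have span one by \eqref{support}. Write $\pi_j(x)=\P(S_j=x)$. The local Edgeworth expansion (Petrov (1975), Chapter~VII, Theorem~13) states that, uniformly in $x\in\mathbb{Z}$ and $j\ge1$,
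\begin{equation}\label{edge}
\pi_j(x)=\frac{1}{\sqrt j}\,\varphi\Big(\frac{x-\alpha j}{\sqrt j}\Big)+\frac1j\,\psi\Big(\frac{x-\alpha j}{\sqrt j}\Big)+O(j^{-3/2}).
\end{equation}
Here $\varphi$ is the centered normal density with variance $\sigma^2$, and $\psi$ is the product of $\varphi$ and an odd polynomial. Define
\[
f_n(x)=\e^{\theta(x-\alpha n)}h_n(x)=(n+1)^{-3/2}\e^{\theta(x-m_n)}h_n(x),
\]
and introduce the {\it sources}
\[
r_0(x)=\e^{\theta x}\mathbf{1}_{\{x\le0\}},\qquad r_k(x)=-\e^{\theta(x-\alpha k)}Q_k(x),\quad k\ge1.
\]

That a front of this type is governed by the heat equation with an absorbing boundary is a familiar idea; see Nolen, Roquejoffre and Ryzhik (2017). Sum rules for the nonlinear term of the Fisher--KPP equation, akin to \eqref{sumzero} below, appear in Berestycki, Brunet and Derrida (2018).

\begin{lemma}\label{l.dec}
For $n,k\ge0$ and $x,y\in\mathbb{Z}$ we have
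\begin{align}
f_n(x)&=\sum_{k=0}^n\sum_{y}r_k(y)\pi_{n-k}(x-y),\label{duhamel}\\
|r_k(y)|&\le C(k+1)^{-3/2}\e^{-\theta|y-m_k|/3}.\label{rbound}
\end{align}
Moreover,
\begin{equation}\label{sumzero}
\sum_{k=0}^\infty\sum_yr_k(y)=0.
\end{equation}
\end{lemma}

\pf The recursion for $h_k$ reads $f_k=\pi_1*f_{k-1}+r_k$, and $f_0=r_0$. This proves \eqref{duhamel}. The bound \eqref{rbound} is clear for $k=0$. For $k\ge1$ put $\zeta=y-m_k$. Since $m_k-m_{k-1}$ is bounded, \eqref{Qbound} and Lemma~\ref{l.rough} give
\[
|r_k(y)|\le C(k+1)^{-3/2}\e^{\theta\zeta}\big(1\wedge\e^{-4\theta\zeta/3}\big),
\]
which implies \eqref{rbound}.

Now take $x=\lfloor m_n\rfloor$ in \eqref{duhamel} and multiply by $\sqrt n$. The left-hand side is $O(1/n)$. By \eqref{edge} we have $\pi_j\le C(j+1)^{-1/2}$, so the terms with $k>n/2$ contribute $O(n^{-1/2})$. For $k\le n/2$, the quantity $\sqrt n\,\pi_{n-k}(x-y)$ is bounded. It tends to $\varphi(0)$ for fixed $k$ and $y$, because $x-\alpha n=O(\log n)$. Dominated convergence yields \eqref{sumzero}. \qed

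In view of \eqref{rbound}, the series
\begin{equation}\label{const}
c=c_p:=\frac{1}{\sigma^3}\sqrt{\frac2\pi}\ \sum_{k=0}^\infty\sum_{y\in\mathbb{Z}}(y-\alpha k)\,r_k(y)
\end{equation}
converges absolutely. The next proposition is the main estimate.

\begin{prop}\label{p.tail}
Uniformly in $n\ge2$ and in integers $x$ with $z:=x-m_n\ge0$,
\[
\e^{\theta z}h_n(x)=cz+O\Big(1+\frac{z^3\log n}{n}\Big).
\]
\end{prop}

\pf Let $x^*=\lfloor m_n-z\rfloor$ be the mirror image of $x$ with respect to $m_n$. Then
\[
x-x^*=2z+O(1),\qquad x+x^*-2\alpha n=O(\log n),\qquad 0\le f_n(x^*)\le(n+1)^{-3/2}.
\]
By \eqref{duhamel},
\begin{equation}\label{reflect}
f_n(x)-f_n(x^*)=\sum_{k=0}^n\sum_yr_k(y)J_k(y),
\end{equation}
where $J_k(y)=\pi_{n-k}(x-y)-\pi_{n-k}(x^*-y)$. For given $k$ and $y$, write $j=n-k$, $\zeta=y-m_k$ and
\[
t=x-y-\alpha j,\qquad t^*=x^*-y-\alpha j.
\]
With $b=\zeta+\frac{3}{2\theta}\log\frac{n+1}{k+1}$, we have $t=z-b$ and $t^*=-z-b+O(1)$. We treat the recent and the old sources separately.

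{\it Step 1.} The term $k=n$ in \eqref{reflect} is $O(n^{-3/2})$ by \eqref{rbound}. Let $n/2<k<n$. Then $|t-z|$ and $|t^*+z|$ are at most $B:=C(1+|\zeta|)$. Put $\omega(s)=|s|/(1+s^2)$, and note that $|\varphi'|+|\psi|\le C\omega$. We expand $\varphi$ and $\psi$ in \eqref{edge} around $\pm z/\sqrt j$. Since $\varphi$ is even, the leading terms cancel, and we obtain
\[
|J_k(y)|\le CB^2\big[j^{-1}\omega(z/\sqrt j)+j^{-3/2}\big].
\]
For every $z\ge0$,
\[
\sum_{j\ge1}\frac{\omega(z/\sqrt j)}{j}=\sum_{j\ge1}\frac{z}{\sqrt j\,(j+z^2)}\le\int_0^\infty\frac{z\,\mathrm{d}s}{\sqrt s\,(s+z^2)}\le\pi.
\]
By \eqref{rbound} we also have $\sum_y|r_k(y)|B^2\le Cn^{-3/2}$. Hence the terms of \eqref{reflect} with $k>n/2$ add up to $O(n^{-3/2})$, uniformly in $z$.

{\it Step 2.} Let $k\le n/2$ and $\lambda=\log n+|\zeta|$. Then $|t|+|t^*|\le C(z+\lambda)$, and
\[
t-t^*=x-x^*,\qquad t+t^*=x+x^*-2\alpha n-2(y-\alpha k)=O(\lambda).
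\]
For all real $s$ and $s^*$ we have $\psi(s)=\psi'(0)s+O(|s|^3)$ and, by the mean value theorem in the variable $s^2$,
\[
\varphi(s)-\varphi(s^*)=-\frac{\varphi(0)}{2\sigma^2}(s^2-s^{*2})\big[1+O(s^2+s^{*2})\big].
\]
Inserting these into \eqref{edge} gives
\begin{equation}\label{far}
J_k(y)=\frac{x-x^*}{j^{3/2}}\Big[\frac{\varphi(0)}{\sigma^2}(y-\alpha k)+\beta\Big]+O\Big(\frac{1}{n^{3/2}}+\frac{\lambda(z+\lambda)^3}{n^{5/2}}\Big),
\end{equation}
where
\[
\beta=\psi'(0)-\frac{\varphi(0)}{2\sigma^2}(x+x^*-2\alpha n)=O(\log n)
\]
depends on neither $k$ nor $y$. By \eqref{rbound}, the error term in \eqref{far} contributes $O(n^{-3/2}(1+z^3n^{-1}\log n))$ to \eqref{reflect}.

For the main term, \eqref{rbound} shows that
\[
\sum_y|r_k(y)|\big(|y-\alpha k|+|\beta|\big)\le C(k+1)^{-3/2}\big[\log n+\log(k+1)\big],\qquad k\ge0.
\]
We replace $j^{-3/2}=n^{-3/2}[1+O(k/n)]$ by $n^{-3/2}$, and then extend the summation to all $k\ge0$. Each of these operations costs $O((x-x^*)n^{-2}\log n)$. In the complete sum the term with $\beta$ vanishes by \eqref{sumzero}, and the other term equals $(x-x^*)n^{-3/2}c/2$ by \eqref{const}.

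Combining the two steps, we arrive at
\[
n^{3/2}f_n(x)=cz+O\big(1+zn^{-1/2}\log n+z^3n^{-1}\log n\big).
\]
The middle error term is bounded if $z\le n^{1/4}$, and it is at most the last one otherwise. As $\e^{\theta z}h_n(x)=(n+1)^{3/2}f_n(x)$, the proof is complete. \qed

Taking $z$ of order $\log n$ in Proposition~\ref{p.tail} shows that $c\ge0$. Strict positivity is proved in the next section.

\section{Proofs of the main theorems}

We first obtain the joint limit for the subcritical primes. The conditioning on an early generation used here goes back to Lalley and Sellke (1987).

\begin{prop}\label{p.stable}
Let $\mathcal{S}$ be a set of subcritical primes. Suppose that $n\to\infty$ along a subsequence, and that the integers $x_{n,p}$ satisfy $x_{n,p}-m_{n,p}\to z_p\in\mathbb{R}$ for $p\in\mathcal{S}$. Let $A_n=\{K_{n,p}<x_{n,p}\mbox{ for all }p\in\mathcal{S}\}$. Then for every $B\in\F$,
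\begin{equation}\label{stable}
\P(A_n\cap B)\to\E\Big[\mathbf{1}_B\exp\Big\{-\sum_{p\in\mathcal{S}}c_pD_p\e^{-\theta_pz_p}\Big\}\Big].
\end{equation}
Moreover, $c_p>0$ for every subcritical prime $p$.
\end{prop}

\pf Fix $k$. For $|u|=k$ let $b_{n,p}(u)$ be the conditional probability, given $\F_k$, of the event $\{K^{(u)}_{n-k,p}\ge x_{n,p}-X_p(u)\}$. Let $b_n(u)$ be the conditional probability of the union of these events over $p\in\mathcal{S}$. Then
\[
\P(A_n\,|\,\F_k)=\prod_{|u|=k}[1-b_n(u)].
\]
As $n\to\infty$ we have $x_{n,p}-X_p(u)-m_{n-k,p}\to z_p+Y_p(u)$. By Lemma~\ref{l.known}, almost surely all these limits exceed one when $k$ is large. For such $k$, Proposition~\ref{p.tail} gives
\begin{equation}\label{bnp}
\limsup_{n\to\infty}\Big|b_{n,p}(u)-c_pY_p(u)\e^{-\theta_p(z_p+Y_p(u))}\Big|\le C\e^{-\theta_pY_p(u)},
\end{equation}
where $C$ may depend on the $z_p$ but not on $k$ or $u$. By Lemma~\ref{l.known} it follows that, almost surely,
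\begin{equation}\label{bsum}
\lim_{k\to\infty}\limsup_{n\to\infty}\Big(\Big|\sum_{|u|=k}b_{n,p}(u)-c_pD_p\e^{-\theta_pz_p}\Big|+\max_{|u|=k}b_{n,p}(u)\Big)=0.
\end{equation}

Next we show that different primes do not interact. By the Bonferroni inequalities,
\[
0\le\sum_pb_{n,p}(u)-b_n(u)\le\sum_{p<q}\sqrt{b_{n,p}(u)b_{n,q}(u)},
\]
where $p$ and $q$ range over $\mathcal{S}$. Since $|Y_p(u)|\le a_pk$, we see from \eqref{bnp} that
\[
\limsup_{n\to\infty}\sum_{|u|=k}\sqrt{b_{n,p}(u)b_{n,q}(u)}\le C(k+1)U_k,
\]
where
\[
U_k=\sum_{|u|=k}\e^{-[\theta_pY_p(u)+\theta_qY_q(u)]/2}.
\]
We have $\E[U_k]=(\E[U_1])^k$ and $\E[W_{1,p}]=\E[W_{1,q}]=1$. By the Cauchy--Schwarz inequality, $\E[U_1]<1$ unless $\theta_pY_p(u)=\theta_qY_q(u)$ for every cycle length that occurs in $H$. The lengths $1$ and $p$ both occur, the latter in any element of order $p$. They would give
\[
\theta_p\alpha_p=\theta_q\alpha_q=\theta_p(\alpha_p-1),
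\]
which is impossible. Hence $(k+1)U_k\to0$ almost surely. Together with \eqref{bsum}, this proves that almost surely
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\Big|\P(A_n\,|\,\F_k)-\exp\Big\{-\sum_{p\in\mathcal{S}}c_pD_p\e^{-\theta_pz_p}\Big\}\Big|=0.
\]
Fatou's lemma and bounded convergence yield \eqref{stable} for $B\in\bigcup_i\F_i$. The general case follows by approximating $B$.

Finally, suppose that $c_p=0$. Take $\mathcal{S}=\{p\}$ and a subsequence along which the fractional part of $m_{n,p}$ converges. Then \eqref{stable} gives $\P(K_{n,p}<\lfloor m_{n,p}\rfloor-i)\to1$ for every integer $i$. This contradicts Lemma~\ref{l.known}(1). \qed

\noindent{\it Proof of Theorem \ref{t.main}.~~} The variables $\eta_p$ are finite by Lemma~\ref{l.known} and Propositions~\ref{p.super}, \ref{p.crit} and \ref{p.stable}. It suffices to prove the convergence along any subsequence on which, for each $p$, the fractional part of $m_{n,p}$ tends to some $s_p\in[0,1]$.

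If $p$ is supercritical, then $m_{n,p}$ is an integer. Otherwise the law of $\eta_p$ has no atoms. In both cases, almost surely,
\[
\lfloor m_{n,p}+\eta_p\rfloor-\lfloor m_{n,p}\rfloor\to\lfloor s_p+\eta_p\rfloor.
\]
We claim that the vector $(K_{n,p}-\lfloor m_{n,p}\rfloor)_p$ converges in law to the same limit.

Let $\mathcal{S}$ be the set of all subcritical primes. For $p\notin\mathcal{S}$, the coordinate converges in probability to the $\F$-measurable variable $\lfloor s_p+\eta_p\rfloor$, by Propositions~\ref{p.super} and \ref{p.crit}. Given integers $i_p$, apply Proposition~\ref{p.stable} with
\[
x_{n,p}=\lfloor m_{n,p}\rfloor+i_p,\qquad B=\{\lfloor s_p+\eta_p\rfloor=i_p\mbox{ for all }p\notin\mathcal{S}\}.
\]
The claim follows, because the definition of $\eta_p$ gives
\[
\P\big(\lfloor s_p+\eta_p\rfloor<i_p\mbox{ for all }p\in\mathcal{S}\,\big|\,\F\big)=\exp\Big\{-\sum_{p\in\mathcal{S}}c_pD_p\e^{-\theta_p(i_p-s_p)}\Big\}.
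\]
For integer-valued vectors, convergence in law implies convergence in total variation. Since $\ord(g_n)=\prod_pp^{K_{n,p}}$, the theorem is proved. \qed

\noindent{\it Proof of Theorem \ref{t.sylow}.~~} Here $H=C_p$, and we omit the subscript $p$.

{\it Step 1.} Define the continuous distribution function
\[
w(z)=\E\exp\{-cD\e^{-\theta z}\}.
\]
Decomposing $D_n$ at generation $k$ and using $W_n\to0$, we get $D=\sum_{|u|=k}\e^{-\theta Y(u)}D^{(u)}$. Hence
\begin{equation}\label{wavek}
w(z)=\E\prod_{|u|=k}w(z+Y(u)),
\end{equation}
which for $k=1$ is \eqref{wave}.

Every point of $\mathbb{R}/\mathbb{Z}$ is a limit point of $\{m_n\}$. Indeed, given $\delta>0$, choose an integer $q\ge1$ such that $q\alpha\equiv\beta\pmod1$ with $|\beta|<\delta$. Modulo one, $m_{qi}$ equals $\beta i-\frac{3}{2\theta}\log(qi+1)$. This sequence tends to $+\infty$ or $-\infty$, and its increments are eventually smaller than $\delta$ in absolute value.

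So for each $z>0$ there are integers $x_n$ with $x_n-m_n\to z$ along a subsequence. By Proposition~\ref{p.stable}, $h_n(x_n)\to1-w(z)$. Then Proposition~\ref{p.tail} gives
\begin{equation}\label{wtail}
1-w(z)=[cz+O(1)]\e^{-\theta z},\qquad z>0.
\end{equation}
Conversely, any solution $\tilde w$ as in the theorem satisfies \eqref{wavek} for all $k$, by iteration. By Lemma~\ref{l.known}, the product $\prod_{|u|=k}\tilde w(z+Y(u))$ tends almost surely to $\exp\{-cD\e^{-\theta z}\}$. Thus $\tilde w=w$.

Since $w(z+\alpha-1)\le w(z)$, equation \eqref{wave} also implies $w(z)\le w(z+\alpha)^p$. Therefore
\begin{equation}\label{wleft}
w(-s)\le w(0)^{p^{\lfloor s/\alpha\rfloor}},\qquad s\ge0,
\end{equation}
where $w(0)<1$.

{\it Step 2.} Fix $\varepsilon\in(0,1/10)$. We show that
\begin{equation}\label{rate}
\sup_{x\in\mathbb{Z}}\big|\P(K_n<x)-w(x-m_n)\big|=O(n^{-1/3+3\varepsilon}).
\end{equation}
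Let $n$ be large, and put
\[
z=x-m_n,\qquad b=\theta^{-1}\log n,\qquad k=\lfloor n^{2/3-3\varepsilon}\rfloor,\qquad R=n^{1/3-\varepsilon}.
\]
If $z>b$, then both terms in \eqref{rate} are $1-O(n^{-2/3})$, by Lemma~\ref{l.rough} and \eqref{wtail}.

Suppose that $-\varepsilon b\le z\le b$. For $|u|=k$ write $y=z+Y(u)$ and
\[
\delta(u)=\big|1-h_{n-k}(x-X(u))-w(y)\big|.
\]
The branching property at generation $k$ and \eqref{wavek} give
\[
\big|\P(K_n<x)-w(z)\big|\le\E\Big[1\wedge\sum_{|u|=k}\delta(u)\Big].
\]
We have $x-X(u)-m_{n-k}=y+O(k/n)$. Both $Rk/n$ and $R^3n^{-1}\log n$ tend to zero. So Proposition~\ref{p.tail} and \eqref{wtail} show that $\delta(u)\le C\e^{-\theta y}$ for $1\le y\le R$, and this bound is trivial for $y\le1$. As $y\le b+k$, the same two estimates give $\delta(u)\le Cn^3\e^{-\theta y}$ for $y>R$.

By the maximal inequality for the martingale $\{W_j\}$, the probability that some particle $v$ has $Y(v)<-b$ is at most $\e^{-\theta b}=1/n$. Under the weights $\e^{-\theta Y(u)}$, the values of $Y$ along an ancestral line are distributed as the centered walk $\hat S_j=\alpha j-S_j$. Consequently,
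\[
\big|\P(K_n<x)-w(z)\big|\le\frac1n+C\e^{-\theta z}\Big[\P\Big(\min_{j\le k}\hat S_j\ge-b\Big)+n^3\P(\hat S_k>R-b)\Big].
\]
The first probability in the brackets is at most $C(1+b)/\sqrt k$, by the standard estimate for centered walks with finite variance; see Kozlov (1976). The second is at most $\exp(-n^\varepsilon)$, by Hoeffding's inequality. Since $\e^{-\theta z}\le n^\varepsilon$, we obtain the bound in \eqref{rate}.

Finally, let $z<-\varepsilon b$. Both terms in \eqref{rate} increase with $x$. By the previous case they are at most $w(1-\varepsilon b)+O(n^{-1/3+3\varepsilon})$, and $w(1-\varepsilon b)=O(1/n)$ by \eqref{wleft}. This proves \eqref{rate}.

{\it Step 3.} A Sylow $p$-subgroup of $\Sym(N)$ is the direct product of $N_j$ copies of $\Gamma_j(C_p)$ for $0\le j\le n$. Hence
\[
\P\big(\ord(\tau_N)<p^x\big)=\prod_{j=0}^n\P(K_j<x)^{N_j}.
\]
We compare this product with the one in the theorem. If $x<m_n-b$, each is bounded by its factor with $j=n$, which is $O(n^{-1/3+3\varepsilon})$ by \eqref{wleft} and \eqref{rate}.

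Let $x\ge m_n-b$. By Lemma~\ref{l.rough} and \eqref{wtail}, there is a constant $A$ such that all factors with $j<n-A\log n$, in both products, are $1-O(n^{-2})$. To the remaining $O(\log n)$ factors we apply \eqref{rate}. The two products therefore differ by $O(n^{-1/3+3\varepsilon}\log n)$. Since $\varepsilon$ can be taken arbitrarily small, the theorem follows. \qed

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}

\item Ab\'ert, M. and Vir\'ag, B. (2005): Dimension and randomness in groups acting on rooted trees. {\it J. Amer. Math. Soc.} {\bf18}, 157--192.

\item Addario-Berry, L. and Reed, B. (2009): Minima in branching random walks. {\it Ann. Probab.} {\bf37}, 1044--1079.

\item A\"{\i}d\'ekon, E. (2013): Convergence in law of the minimum of a branching random walk. {\it Ann. Probab.} {\bf41}, 1362--1426.

\item Berestycki, J., Brunet, \'E. and Derrida, B. (2018): A new approach to computing the asymptotics of the position of Fisher-KPP fronts. {\it Europhys. Lett.} {\bf122}, 10001.

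\item Biggins, J.D. (1977): Martingale convergence in the branching random walk. {\it J. Appl. Probab.} {\bf14}, 25--37.

\item Biggins, J.D. and Kyprianou, A.E. (2004): Measure change in multitype branching. {\it Adv. Appl. Probab.} {\bf36}, 544--581.

\item Bramson, M. (1978): Minimal displacement of branching random walk. {\it Z. Wahrsch. Verw. Gebiete} {\bf45}, 89--108.

\item Bramson, M., Ding, J. and Zeitouni, O. (2016): Convergence in law of the maximum of nonlattice branching random walk. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf52}, 1897--1924.

\item Dekking, F.M. and Host, B. (1991): Limit distributions for minimal displacement of branching random walks. {\it Probab. Theory Related Fields} {\bf90}, 403--426.

\item Erd\H{o}s, P. and Tur\'an, P. (1965): On some problems of a statistical group-theory, I. {\it Z. Wahrsch. Verw. Gebiete} {\bf4}, 175--186.

\item Erd\H{o}s, P. and Tur\'an, P. (1967): On some problems of a statistical group-theory, III. {\it Acta Math. Acad. Sci. Hungar.} {\bf18}, 309--320.

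\item Hu, Y. and Shi, Z. (2009): Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. {\it Ann. Probab.} {\bf37}, 742--789.

\item Kozlov, M.V. (1976): On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. {\it Theory Probab. Appl.} {\bf21}, 791--804.

\item Lalley, S.P. and Sellke, T. (1987): A conditional limit theorem for the frontier of a branching Brownian motion. {\it Ann. Probab.} {\bf15}, 1052--1061.

\item Mallein, B. (2016): Asymptotic of the maximal displacement in a branching random walk. {\it Graduate J. Math.} {\bf1}, 92--104.

\item Nolen, J., Roquejoffre, J.-M. and Ryzhik, L. (2017): Convergence to a single wave in the Fisher-KPP equation. {\it Chin. Ann. Math. Ser. B} {\bf38}, 629--646.

\item P\'alfy, P.P. and Szalay, M. (1983): On a problem of P. Tur\'an concerning Sylow subgroups. In: {\it Studies in Pure Mathematics}, 531--542. Birkh\"auser, Basel.

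\item Petrov, V.V. (1975): {\it Sums of Independent Random Variables}. Springer, Berlin.

\item Schlage-Puchta, J.-C. (2004): The order of elements in Sylow $p$-subgroups of the symmetric group. {\it Acta Math. Hungar.} {\bf105}, 187--195.

\item Shi, Z. (2015): {\it Branching Random Walks}. Lecture Notes in Math. {\bf2151}. Springer, Cham.

\end{list}

\end{document}
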